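\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\ve}{\varepsilon}
\newcommand{\dd}{\mathsf d}
\newcommand{\Q}{\mathcal Q}
\newcommand{\nn}[1]{[\![#1]\!]}
\allowdisplaybreaks

\begin{document}
\title{The polymer diffusive instability and the breakdown of the vanishing diffusion limit for an Oldroyd-B model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the incompressible Oldroyd-B model with stress diffusion $\ve$ between two plates, under no-slip and no-flux boundary conditions. Computations have indicated that an arbitrarily small $\ve$ can destabilize plane Couette flow. We prove this, linearly and nonlinearly, for every viscosity ratio, every Reynolds number and all large Weissenberg numbers, and we compute the unstable eigenvalue asymptotically. It follows that the vanishing diffusion limit is not uniform in time. We construct one smooth initial datum, independent of $\ve$ and arbitrarily close to Couette flow, whose non-diffusive solution returns to Couette flow exponentially fast. The diffusive solutions converge to this solution up to times $c|\log\ve|$. For every small $\ve$ they then depart from it by a fixed amount in $L^\infty$, at a time only slightly longer than $|\log\ve|$.
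\end{abstract}

\noindent\textbf{Key Words:} Oldroyd-B model; vanishing diffusion limit; boundary layers; polymer diffusive instability.

\noindent\textbf{AMS Subject Classification 2020:} 35Q35, 76A10, 76E05, 35B25.

\tableofcontents

\section{Introduction}

The Oldroyd-B model \cite{Ol} couples the Navier--Stokes equations for a solvent to an equation for the stress carried by dissolved polymers. Its kinetic derivation produces a Laplacian in the stress equation, with a very small coefficient $\ve$ (\cite{BLS,EL}). This term is usually deleted in analysis and enlarged in computation. Both practices presume that the flow depends little on $\ve$ once $\ve$ is small. We show that near a wall, and for long times, this presumption is false.

We consider, in the channel $\Omega=\mathbb R\times(0,1)$, the system
\begin{equation}\label{OB}
\begin{cases}
u_t+u\cdot\nabla u+\nabla p-\mu\Delta u=\dv\tau,\qquad \dv u=0,\\
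\eta_t+u\cdot\nabla\eta=\ve\Delta\eta,\\
\tau_t+u\cdot\nabla\tau-\Q(\nabla u,\tau)+\gamma\tau-\ve\Delta\tau=k\eta(\nabla u+\nabla^\top u).
\end{cases}
\end{equation}
Here $u$ is the velocity, $\eta$ the polymer number density, and $\tau$ the symmetric extra stress. The constants $\mu,\gamma,k$ are positive, $(\nabla u)_{ij}=\partial_ju_i$, and $\Q(M,\tau)=M\tau+\tau M^\top$. The upper plate moves with speed $s>0$:
\begin{equation}\label{BC}
u|_{y=0}=0,\qquad u|_{y=1}=(s,0),\qquad \partial_y\eta=0,\quad\partial_y\tau=0\quad\text{on }\partial\Omega .
\end{equation}
The last two conditions are dropped when $\ve=0$.

We first recall what is known. For $\ve=0$, Guillop\'e and Saut \cite{GS} constructed local strong solutions, and global ones for small data. For fixed $\ve>0$ in two dimensions, large global solutions were obtained by Barrett and Boyaval \cite{BB} and by Constantin and Kliegl \cite{CK}; see \cite{WZZ} for creeping flow in bounded domains. The limit $\ve\to0$ was studied for steady flows by Chupin and Martin \cite{CM}, and for small solutions in the whole space by Huang, Wang, Wen and Zi \cite{HWWZ}. Wang and Wen \cite{WW} treated \eqref{OB} in the half plane with the no-slip and Neumann conditions above. They proved $L^\infty$ convergence on a time interval independent of $\ve$, and found a boundary layer that affects only the normal derivatives of $\eta$ and $\tau$. Their work is our starting point.

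A different picture has come from fluid mechanics. Without diffusion, inertialess plane Couette flow has long been regarded as linearly stable (\cite{GL,WRR}). Beneitez, Page and Kerswell \cite{BPK} discovered numerically that stress diffusion creates an unstable wall mode. Its wavelength is of order $\sqrt\ve$, and its growth rate does not tend to zero with $\ve$. They named it the polymer diffusive instability. Couchman, Beneitez, Page and Kerswell \cite{CBPK} computed the effect of inertia. Lewy and Kerswell \cite{LK} derived a dispersion relation for concentrated solutions and solved it numerically. Dong and Wan \cite{DW} gave formal matched expansions. To our knowledge the instability has not been proved, even at the linear level. We prove it, and we show what it does to the vanishing diffusion limit.

\subsection{Reformulation of the problem}
A constant density $\eta=\bar\eta>0$ is preserved by \eqref{OB}, and we fix it. Define the Weissenberg number, the ratio of polymer to solvent viscosity, and a normal stress parameter by
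\[
W=\frac s\gamma,\qquad r=\frac{k\bar\eta}{\mu\gamma},\qquad A=r\Big(2W+\frac1W\Big).
\]
For every $\ve\ge0$, problem \eqref{OB}--\eqref{BC} has the Couette solution
\[
\bar u=(sy,0),\qquad \bar\tau=k\bar\eta\begin{pmatrix}2W^2&W\\W&0\end{pmatrix}.
\]
Put $\bar{\mathbb T}=\bar\tau+k\bar\eta\,\mathbb I$ and $E=e_1\otimes e_2$. The perturbation $(v,\sigma)=(u-\bar u,\tau-\bar\tau)$ solves
\begin{equation}\label{pert}
\begin{cases}
v_t+sy\partial_xv+sv_2e_1+v\cdot\nabla v+\nabla p-\mu\Delta v=\dv\sigma,\qquad\dv v=0,\\
\sigma_t+sy\partial_x\sigma+v\cdot\nabla\sigma+\gamma\sigma-\ve\Delta\sigma=\Q(sE,\sigma)+\Q(\nabla v,\bar{\mathbb T}+\sigma),\\
v=0,\quad\partial_y\sigma=0\quad\text{on }\partial\Omega .
\end{cases}
\end{equation}
Perturbations of finite energy have zero flux: $\int_0^1v_1\,dy=0$. We impose the same condition on $x$-periodic perturbations, whose pressure gradient may then have a nonzero mean. Our initial data are
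\begin{equation}\label{data}
v(0)=0,\qquad\sigma(0)=\mathcal K\Phi:=\begin{pmatrix}\Phi_{yy}&-\Phi_{xy}\\-\Phi_{xy}&\Phi_{xx}\end{pmatrix}.
\end{equation}
We write $(u^\ve,\tau^\ve)$ for the corresponding solution of \eqref{OB}--\eqref{BC}, and $T^*_\ve$ for its maximal time of existence (Lemma \ref{lem:wp}).

\subsection{Notation}
\begin{itemize}
\item $f\lesssim g$ means $f\le Cg$, and $f\simeq g$ means $f\lesssim g\lesssim f$. Constants $c,C>0$ never depend on $\ve$.
\item $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ are the norm and inner product of $L^2$, and $\nabla^\perp=(\partial_y,-\partial_x)$.
\item $\mathcal S_0$ is the space of real Schwartz functions on $\overline\Omega$ that vanish to infinite order on $\partial\Omega$.
\item $\Ai$ is the Airy function, and $c_0=-\Ai'(0)/\Ai(0)=0.729\ldots$
\item On an interval $(0,h)$ we set $\dd(y)=1+\min(y,h-y)$.
\end{itemize}

\subsection{Main results}
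For the data \eqref{data} the non-diffusive problem can be solved explicitly.

\begin{proposition}\label{prop:zero}
Let $\Phi\in\mathcal S_0$, or let $\Phi$ be smooth and periodic in $x$. For $\ve=0$ the solution is
\[
u^0=\bar u,\qquad\tau^0=\bar\tau+e^{-\gamma t}\mathcal K\big[\Phi(x-sty,y)\big].
\]
In particular $\|\tau^0(t)-\bar\tau\|_{L^\infty}\lesssim(1+t)^2e^{-\gamma t}\|\mathcal K\Phi\|_{L^\infty}$.
\end{proposition}

This follows from the identities
\begin{equation}\label{Kid}
\dv\mathcal K\chi=0,\qquad(\partial_t+sy\partial_x)\mathcal K\chi-\Q(sE,\mathcal K\chi)=\mathcal K(\partial_t+sy\partial_x)\chi .
\end{equation}

Our first theorem is the linear instability.

\begin{theorem}\label{thm:lin}
Let $r>0$ and $0<\vartheta<1/\sqrt3$. There is $W_0(r,\vartheta)$ such that for each $W\ge W_0$ there is a number $\lambda_*=\lambda_*(r,\vartheta,W)$ with
\begin{equation}\label{lam}
\lambda_*=-\frac{c_0}2e^{i\pi/6}\vartheta^{1/3}(\vartheta+i)(2rW)^{-2/3}+O(W^{-5/6}),\qquad\Rea\lambda_*>0,
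\end{equation}
and with the following property. For all sufficiently small $\ve>0$, the linearization of \eqref{pert} at zero has a nonzero solution
\[
e^{s\lambda_\ve t+iK_\ve x}(\hat v,\hat\sigma)(y),\qquad K_\ve=\vartheta\sqrt{\frac s{A\ve}},\qquad\lim_{\ve\to0}\lambda_\ve=\lambda_* .
\]
The same is true in the half plane $\mathbb R^2_+$, with $(\hat v,\hat\sigma)\in L^2(\mathbb R_+)$.
\end{theorem}

In the next two theorems $\mu,\gamma,k,\bar\eta$ are arbitrary and $W\ge W_0(r,\frac12)$. The first gives nonlinear instability at an amplitude independent of $\ve$.

\begin{theorem}\label{thm:per}
There is $\delta_0>0$ such that the following holds for every $m\in\mathbb N$. For all sufficiently small $\ve$ there is a smooth $x$-periodic $\Phi$, vanishing near the walls, with $\|\mathcal K\Phi\|_{C^m}\le\ve^m$ and
\[
\|\tau^\ve(t)-\tau^0(t)\|_{L^\infty}\ge\delta_0\quad\text{for some }t\le C_m|\log\ve| .
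\]
\end{theorem}

Our main result concerns a single datum that does not depend on $\ve$.

\begin{theorem}\label{thm:main}
There are $\delta_0,\ve_0,c_1>0$ with the following property. Let $\Upsilon(\ve)\ge1$ be any function that tends to infinity as $\ve\to0$. Every neighborhood of zero in $\mathcal S_0$ contains a function $\Phi$ such that, for every $\ve\in(0,\ve_0]$:
\begin{enumerate}
\item[(i)] $T^*_\ve>c_1|\log\ve|$, and $\|(u^\ve-u^0,\tau^\ve-\tau^0)(t)\|_{L^\infty}\le C\ve$ for $0\le t\le c_1|\log\ve|$;
\item[(ii)] there is a time $t_\ve<T_\ve^*$, with $t_\ve\le C_\Phi\Upsilon(\ve)|\log\ve|$, at which
\[
\|(u^\ve-u^0,\tau^\ve-\tau^0)(t_\ve)\|_{L^\infty}\ge\delta_0;
\]
\item[(iii)] $\limsup_{t\uparrow T^*_\ve}\|(u^\ve-\bar u,\tau^\ve-\bar\tau)(t)\|_{L^\infty}\ge\delta_0$.
\end{enumerate}
\end{theorem}

\begin{remark}
By Proposition \ref{prop:zero}, (i) and (iii), the limits $\ve\to0$ and $t\to\infty$ do not commute. By (i) and (ii), the time scale $|\log\ve|$ is sharp up to the arbitrary factor $\Upsilon$. The tensor $\tau(0)+k\bar\eta\,\mathbb I$ is positive definite because $\Phi$ is small, so the datum is physically admissible.
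\end{remark}

\begin{remark}
The growth rate in Theorem \ref{thm:lin} is
\[
s\Rea\lambda_*=\frac{c_0}4\vartheta^{1/3}(1-\sqrt3\,\vartheta)(2r)^{-2/3}\,\gamma W^{1/3}\big(1+O(W^{-1/6})\big).
\]
It is unbounded as $W\to\infty$. In \cite{BPK}, stability under Neumann conditions is reported to return as $W\to\infty$ at fixed dimensionless diffusivity. There is no conflict, since we fix $W$ and then let $\ve\to0$.
\end{remark}

\begin{remark}
We do not compute $W_0$, and we do not claim that $\lambda_*$ is the most unstable eigenvalue. The nonlinear theorems are proved in the channel only.
\end{remark}

\subsection*{Main ideas}
At the scale $\sqrt\ve$ inertia disappears, and the eigenvalue problem becomes a tenth order system on a half line. The double divergence of the stress solves a homogeneous Airy equation. This reduces the system to one coercive fourth order equation and a $2\times2$ determinant. For wavenumbers of order $W^{-1/2}$ the mode consists of an outer region, an Airy layer and a thin elastic sublayer, and the determinant can be evaluated. The sublayer contributes a purely imaginary term to the eigenvalue. The factor $e^{i\pi/6}$ from the Airy layer turns this term into growth.

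Divergence-free stresses exert no force when $\ve=0$. The Neumann condition does not respect this constraint, and we show that such stresses excite the unstable mode. No stability theory for the non-diffusive model is therefore needed.

To pass to the nonlinear problem we use high order approximate solutions, following Grenier \cite{Gr}. His method normally starts from a nearly maximal growth rate, which we do not have. Instead we stop at a time when one of the first $N$ profiles has just grown by a definite factor. We then vary the amplitude to rule out cancellation among the profiles. A weighted estimate confines the growth to the walls, and this gives a lower bound in $L^\infty$. Finally we place seeds for all values of $\ve$ far apart along the channel.

\medskip
Section \ref{sec:pre} collects standard tools. In Section \ref{sec:app} we construct the unstable mode, prove Theorem \ref{thm:lin}, and build the approximate solution. Theorems \ref{thm:per} and \ref{thm:main} are proved in Section \ref{sec:proof}. Appendix \ref{app} contains the algebra behind the reduced system.

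\section{Some inequalities and local well-posedness}\label{sec:pre}

\begin{lemma}\label{lem:ineq}
Let $h\ge1$. With constants independent of $h$,
\begin{gather}
\|f\|_{L^\infty(0,h)}^2\lesssim\|f\|\,\|f\|_{H^1},\qquad\|\dd^{-1/2}f\|_{L^\infty(0,h)}\le\|f'\|\quad\text{if }f(0)=f(h)=0,\label{1d}\\
|f(0)|\lesssim\|f\|_{L^2(0,1)}^{3/4}\|f\|_{H^2(0,1)}^{1/4},\qquad|f'(0)|\lesssim\|f\|_{L^2(0,1)}^{1/4}\|f\|_{H^2(0,1)}^{3/4}.\label{trace}
\end{gather}
On a channel of width $h$, infinite or of fixed period, $\|f\|_{L^4}^2\lesssim\|f\|\,\|f\|_{H^1}$.
\end{lemma}

These are the usual inequalities of Gagliardo--Nirenberg, Cauchy--Schwarz and Ladyzhenskaya.

\begin{lemma}\label{lem:wp}
Let $\ve>0$. Let $\Phi\in\mathcal S_0$, or let $\Phi$ be smooth, periodic in $x$ and zero near the walls. Then \eqref{pert}--\eqref{data} has a unique maximal solution in $C([0,T^*_\ve);H^2)\cap C^1([0,T^*_\ve);L^2)\cap C^1((0,T^*_\ve);H^1)$. It satisfies
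\begin{equation}\label{H1}
\frac d{dt}\|\nabla v\|^2+c\|v\|_{H^2}^2\lesssim\|\nabla\sigma\|^2+\|\nabla v\|^2+\|v\|^2\|\nabla v\|^4,
\end{equation}
uniformly for periods in $[1,2]$. If $T^*_\ve<\infty$, then $\sup_t\|(v,\sigma)\|^2+\int\|\nabla(v,\sigma)\|^2dt$ and $\sup_t\|\sigma\|_{L^\infty}$ are both infinite on $[0,T_\ve^*)$.
\end{lemma}

\begin{proof}
The Stokes operator on zero-flux fields and the Neumann Laplacian are nonnegative and self-adjoint, with domains in $H^2$. The other terms of \eqref{pert} form a quadratic polynomial map $\mathcal F$ with $\|\mathcal F(f)\|\lesssim(1+\|f\|_{H^1})\|f\|_{H^{7/4}}$. Semilinear parabolic theory \cite[Chapter 3]{He} gives the solution, and continues it as long as its $H^1$ norm is bounded.

Testing with the Stokes operator applied to $v$ gives \eqref{H1}. Testing with $-\Delta\sigma$ gives
\[
\frac d{dt}\|\nabla\sigma\|^2\le C(\ve)(1+\|v\|_{H^2}^2)(1+\|\sigma\|_{H^1}^2).
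\]
By Gronwall's inequality, the first quantity in the statement therefore controls the $H^1$ norm. The second quantity controls the first, because
\[
\frac d{dt}\|(v,\sigma)\|^2+\mu\|\nabla v\|^2+\ve\|\nabla\sigma\|^2\lesssim(1+\|\sigma\|_{L^\infty}^2)\|(v,\sigma)\|^2.\qedhere
\]
\end{proof}

\section{Construction of an approximate solution}\label{sec:app}

Given $\ell>0$, measure length, time, velocity and stress in units of $\ell$, $1/s$, $s\ell$ and $\mu s$. Set
\[
\nu=\frac{s\ell^2}\mu,\qquad h=\frac1\ell,\qquad D=\frac\ve{s\ell^2},\qquad S=\frac{\bar{\mathbb T}}{\mu s}=\begin{pmatrix}A&r\\r&r/W\end{pmatrix}.
\]
Keeping the names of the variables, we obtain on $0<y<h$
\begin{equation}\label{res}
\begin{cases}
\nu(v_t+y\partial_xv+v_2e_1)+\nabla p-\Delta v-\dv\sigma=\dv\mathfrak F,\qquad\dv v=0,\\
(\partial_t+y\partial_x+W^{-1}-D\Delta)\sigma-\Q(E,\sigma)-\Q(\nabla v,S)=\mathfrak G+\dv\mathfrak J,
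\end{cases}
\end{equation}
with the same boundary conditions and with
\begin{equation}\label{nl}
\mathfrak F=-\nu\,v\otimes v,\qquad\mathfrak G=\Q(\nabla v,\sigma),\qquad\mathfrak J=-\sigma\otimes v .
\end{equation}
We also use \eqref{res} as a linear system with given sources. It is then understood weakly, and the last right-hand side acts on a test tensor $\phi$ as $\langle\mathfrak G,\phi\rangle-\langle\mathfrak J,\nabla\phi\rangle$. We fix the wavenumber
\[
\alpha=\vartheta A^{-1/2}.
\]

\subsection{Asymptotic analysis of the wall mode}\label{ss:wall}
In this subsection $\nu=0$, $h=\infty$, $D=1$, and constants depend only on $r$ and $\vartheta$. For the mode $e^{i\alpha x}$ write $v=(\psi',-i\alpha\psi)$. The velocity equation becomes
\begin{equation}\label{stokes}
(\partial_y^2-\alpha^2)^2\psi+i\alpha(\sigma_{11}-\sigma_{22})'+\sigma_{12}''+\alpha^2\sigma_{12}=0,\qquad\psi\in H^2_0(\mathbb R_+).
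\end{equation}
It determines $\nabla v\in L^2$ as a bounded linear function of $\sigma\in L^2$. The linearized problem is thus $\sigma_t=\mathcal L_0\sigma$, where $\mathcal L_0$ is a bounded perturbation of $\partial_y^2-i\alpha y$ with the Neumann condition. The form domain $H^1\cap L^2(y\,dy)$ embeds compactly in $L^2$. Hence $\mathcal L_0$ has compact resolvent and discrete spectrum.

\begin{proposition}\label{prop:pole}
For large $W$ there are $\lambda_*$ satisfying \eqref{lam} and $\chi\in C_c^\infty(0,\infty)$ with the following property. Define $g(y)$ by $e^{i\alpha x}g=\mathcal K(e^{i\alpha x}\chi)$. Then $(\lambda-\mathcal L_0)^{-1}g$ has a simple pole at $\lambda_*$.
\end{proposition}

\subsubsection{The reduced system}
Introduce
\[
\kappa=\alpha^{2/3},\quad z=\alpha^{1/3}y,\quad\Lambda=\frac{\lambda+W^{-1}}\kappa,\quad a=A\kappa=\frac{\vartheta^2}{\kappa^2},\quad b_1=\frac ra,\quad b_2=\frac r{Wa\kappa}.
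\]
Then $\kappa\simeq W^{-1/3}$, $b_1=O(\kappa^2)$ and $b_2=O(\kappa^4)$. Write $(\sigma_{11},\sigma_{12},\sigma_{22})=a(\kappa^{-1}t_{11},t_{12},\kappa t_{22})$, and rename $\kappa\psi$ as $\psi$ and $-\kappa\chi/a$ as $\chi$. Primes now denote $\partial_z$. With
\[
\Delta_\kappa=\partial_z^2-\kappa^2,\qquad\mathsf L=\Lambda+iz-\Delta_\kappa,
\]
the equation $(\lambda-\mathcal L_0)\sigma=g$ reads
\begin{equation}\label{ode}
\begin{cases}
\mathsf Lt_{22}=2b_1\psi-2ib_2\psi'+\chi,\\
\mathsf Lt_{12}=t_{22}+\psi+b_2\psi''+i\chi',\\
\mathsf Lt_{11}=2t_{12}+2i\psi'+2b_1\psi''-\chi'',\\
a^{-1}\Delta_\kappa^2\psi+i(t_{11}-\kappa^2t_{22})'+t_{12}''+\kappa^2t_{12}=0,
\end{cases}
\end{equation}
with $\psi=\psi'=t_{ij}'=0$ at $z=0$. Put
\[
\mathsf P=1-2ib_1\partial_z-b_2\partial_z^2,\qquad\mathsf M=\mathsf P-a^{-1}\mathsf L\Delta_\kappa,\qquad\Lambda_1=\Lambda+\kappa^2 .
\]
The next lemma is checked in Appendix \ref{app}.

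\begin{lemma}\label{lem:red}
Suppose that
\[
\mathsf L\Xi=0,\qquad\Delta_\kappa q=\Xi',\qquad\mathsf M\psi=\mathsf Lq,\qquad\psi(0)=\psi'(0)=0,
\]
and that $t_{22}$ solves the first equation of \eqref{ode} with $t_{22}'(0)=0$. Define
\[
\phi=a^{-1}\Delta_\kappa\psi+q,\qquad t_{12}=\phi+it_{22}',\qquad t_{11}=-i(\Xi-\phi'-t_{12}').
\]
Then \eqref{ode} holds, and
\begin{equation}\label{two}
t_{12}'(0)=\phi'(0)+i\Lambda_1t_{22}(0),\qquad it_{11}'(0)=\Xi'(0)-2\Lambda_1\phi(0)+t_{22}(0).
\end{equation}
\end{lemma}

From now on $|\Lambda|\le(1+\vartheta^{-1})\kappa$. Let $\mathcal X$ be the class of smooth functions on $[0,\infty)$ whose derivatives of all orders decay exponentially. It contains the solution
\[
\mathcal A(z)=\Ai\big(e^{i\pi/6}(z-i\Lambda_1)\big)
\]
of $\mathsf L\mathcal A=0$. Each derivative of $\mathcal A$ is $O(e^{-2z})$, uniformly in $\Lambda$ and $\kappa$, and
\begin{equation}\label{airy}
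\mathcal A(0)=\Ai(0)+O(\kappa),\qquad\mathcal A'(0)=-c_0e^{i\pi/6}\Ai(0)+O(\kappa).
\end{equation}

\begin{lemma}\label{lem:solve}
Let $\kappa$ be small and $f\in\mathcal X$. The problems
\[
\mathsf Mw=f,\quad w(0)=w'(0)=0,\qquad\text{and}\qquad\mathsf Lt=f,\quad t'(0)=0,
\]
have unique solutions in $\mathcal X$. They depend holomorphically on $\Lambda$, and
\begin{gather}
\|w\|+\kappa\|w''\|+\kappa^{5/4}|w''(0)|+\kappa^{7/4}|w'''(0)|\lesssim\|f\|,\label{west}\\
t(0)=-\frac1{\mathcal A'(0)}\int_0^\infty\mathcal Af\,dz .\label{t0}
\end{gather}
\end{lemma}

\begin{proof}
Let $V=\{w\in H^2_0:z^{1/2}w,\ z^{1/2}w'\in L^2\}$. On $V$,
\begin{align*}
\langle\mathsf Mw,w\rangle={}&\|w\|^2+a^{-1}\|\Delta_\kappa w\|^2+ia^{-1}\!\int z(|w'|^2+\kappa^2|w|^2)\,dz\\
&+i(a^{-1}-2b_1)\langle w',w\rangle+b_2\|w'\|^2+a^{-1}\Lambda(\|w'\|^2+\kappa^2\|w\|^2).
\end{align*}
Put $\mathsf N^2=\|w\|^2+a^{-1}\|w''\|^2$. Since $\|w'\|^2\le\|w\|\|w''\|\lesssim\kappa^{-1}\mathsf N^2$, the second line is $O(\kappa^{3/2})\mathsf N^2$. So the real part is at least $\mathsf N^2/2$, and the sum of the real and imaginary parts is coercive on $V$. The Lax--Milgram lemma gives a unique $w\in V$, holomorphic in $\Lambda$, with $\mathsf N\lesssim\|f\|$. The equation then gives $\|w''''\|_{L^2(0,1)}\lesssim\kappa^{-2}\|f\|$. Applying \eqref{trace} to $w''$ proves \eqref{west}.

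For fixed $\kappa$, conjugation by $e^{cz}$ changes the form by $O(c)$ in the norm of $V$. Hence $e^{cz}w\in V$ for small $c>0$. The coefficients of the equation grow linearly, so all derivatives of $w$ decay at any smaller rate, uniformly in $\Lambda$.

The second problem is treated in the same way with the form $\|t'\|^2+i\int z|t|^2+\Lambda_1\|t\|^2$. This form is coercive for small $\Lambda_1$, because $\|t\|^2\lesssim\|t'\|^2+\|z^{1/2}t\|^2$. Multiplying $\mathsf Lt=f$ by $\mathcal A$ and integrating by parts gives \eqref{t0}.
\end{proof}

\subsubsection{The outer and inner profiles}
The equations $\mathsf L\Xi=0$, $\Delta_\kappa q=\Xi'$ have the two solutions
\[
(q_1,\Xi_1)=(e^{-\kappa z},0),\qquad(q_2,\Xi_2)=\Big(-\int_z^\infty\cosh\big(\kappa(z'-z)\big)\mathcal A(z')\,dz',\ \mathcal A\Big).
\]
Each derivative of $q_2$ is $O(e^{-z})$, and $q_2'(0)=\mathcal A(0)+O(\kappa^2)$. For $n=1,2$, let $\psi_n,\phi_n$ be the corresponding functions of Lemma \ref{lem:red}. We split
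\[
\psi_n=\psi_n^I+\psi_n^B+w_n,\qquad\psi_n^I=\mathsf Lq_n .
\]
With $\varrho=(a/4)^{1/4}\simeq\kappa^{-1/2}$, the sublayer profile is
\[
\psi_n^B=-e^{-\varrho z}\Big[\psi_n^I(0)(\cos\varrho z+\sin\varrho z)+(\psi_n^I)'(0)\frac{\sin\varrho z}\varrho\Big].
\]
It solves $(1+a^{-1}\partial_z^4)\psi_n^B=0$ and cancels the Cauchy data of $\psi_n^I$. Therefore $w_n(0)=w_n'(0)=0$ and
\[
\mathsf Mw_n=(1-\mathsf M)\psi_n^I+(1+a^{-1}\partial_z^4-\mathsf M)\psi_n^B .
\]

The right-hand side is $O(\kappa^{3/2})$ in $L^2$, for the following reasons.
\begin{itemize}
\item We have $\psi_1^I=(\Lambda+iz)e^{-\kappa z}$. Thus $\mathsf L\Delta_\kappa\psi_1^I=-2i\kappa\psi_1^I$, and $\|\partial_z^m\psi_1^I\|\lesssim\kappa^{m-3/2}$ for $m\le2$. So $\|(1-\mathsf M)\psi_1^I\|\lesssim\kappa^{3/2}$.
\item Each derivative of $\psi_2^I$ is $O(e^{-z/2})$. So $\|(1-\mathsf M)\psi_2^I\|\lesssim\kappa^2$.
\item We have $|\partial_z^m\psi_n^B|\lesssim\kappa^{-m/2}e^{-\varrho z}$ and
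\[
1+a^{-1}\partial_z^4-\mathsf M=2ib_1\partial_z+b_2\partial_z^2+a^{-1}\big[(\Lambda+iz)\Delta_\kappa+2\kappa^2\partial_z^2-\kappa^4\big].
\]
So the last term is $O(\kappa^{3/2}e^{-\varrho z/2})$.
\end{itemize}
By \eqref{west}, $\|w_n\|_{H^1}\lesssim\kappa$, $|w_n''(0)|\lesssim\kappa^{1/4}$ and $|w_n'''(0)|\lesssim\kappa^{-1/4}$. Differentiating $\psi_n^B$ at zero, we find
\[
a^{-1}\psi_n''(0)=O(\kappa),\qquad a^{-1}\psi_n'''(0)=-\varrho^{-1}\psi_n^I(0)-a^{-1/2}(\psi_n^I)'(0)+O(\kappa^{7/4}).
\]
Now $\psi_1^I(0)=\Lambda$, $(\psi_1^I)'(0)=i-\kappa\Lambda$ and $a^{-1/2}=\kappa/\vartheta$. Consequently
\begin{equation}\label{phis}
\begin{aligned}
\phi_1(0)&=1+O(\kappa),&\phi_1'(0)&=-(1+i/\vartheta)\kappa+O(\kappa^{3/2}),\\
\phi_2(0)&=O(1),&\phi_2'(0)&=\mathcal A(0)+O(\kappa^{1/2}).
\end{aligned}
\end{equation}
Moreover $\int|\mathcal A|(|\psi_n|+|\psi_n'|)\,dz\lesssim1$. By \eqref{t0}, the contribution of $\psi_n$ to $t_{22}(0)$ is $O(\kappa^2)$.

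\subsubsection{The dispersion relation}
\begin{proof}[Proof of Proposition \ref{prop:pole}]
Take $(q,\Xi)=d_1(q_1,\Xi_1)+d_2(q_2,\Xi_2)$ in Lemma \ref{lem:red}. By \eqref{two} and \eqref{t0}, the two remaining boundary conditions are
\[
\mathbb E(\Lambda)\binom{d_1}{d_2}=-\mathfrak m(\Lambda)\binom{i\Lambda_1}1,\qquad\mathfrak m=-\frac1{\mathcal A'(0)}\int_0^\infty\mathcal A\chi\,dz .
\]
The matrix $\mathbb E$ is holomorphic and independent of $\chi$. By \eqref{phis},
\[
\mathbb E=\begin{pmatrix}-(1+i/\vartheta)\kappa+O(\kappa^{3/2})&\mathcal A(0)+O(\kappa^{1/2})\\-2\Lambda+O(\kappa^2)&\mathcal A'(0)+O(\kappa)\end{pmatrix}.
\]
Using \eqref{airy}, we obtain
\[
\det\mathbb E=2\Ai(0)\Big[\Lambda+\frac{c_0}2e^{i\pi/6}(1+i/\vartheta)\kappa\Big]+O(\kappa^{3/2}).
\]
By Rouch\'e's theorem, $\det\mathbb E$ has exactly one zero $\Lambda_*$ in the disc $|\Lambda|<(1+\vartheta^{-1})\kappa$. This zero is simple, and it lies within $O(\kappa^{3/2})$ of the zero of the bracket. The number $\lambda_*=\kappa\Lambda_*-W^{-1}$ has the expansion \eqref{lam}. Its real part is positive for large $W$, since $-\Rea\big(e^{i\pi/6}(\vartheta+i)\big)=\frac12(1-\sqrt3\,\vartheta)>0$.

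Choose $\chi$ with $\mathfrak m(\Lambda_*)\ne0$. Then
\[
d_1=\frac{\mathfrak m\,(\mathbb E_{12}-i\Lambda_1\mathbb E_{22})}{\det\mathbb E}=\frac{\mathfrak m\,(\Ai(0)+O(\kappa^{1/2}))}{\det\mathbb E}
\]
has a simple pole at $\Lambda_*$. For $\lambda\ne\lambda_*$ near $\lambda_*$, the stress we have constructed equals $(\lambda-\mathcal L_0)^{-1}g$, and it has at most a simple pole. Suppose its residue were zero. Then the residue of $\psi$ would vanish by \eqref{stokes}, and so would those of $\phi=t_{12}-it_{22}'$ and $q$. This is impossible, because $q_1$ and $q_2$ are linearly independent.
\end{proof}

\subsection{Uniform estimates for the linearized problem}
We now fix $W$, $\lambda_*$, $\chi$ and $g$ as in Proposition \ref{prop:pole}. Constants may depend on these, but not on $\nu,h,D$ or on the length of the time interval. Let $\Gamma\subset\{\Rea\lambda>0\}$ be a circle around $\lambda_*$ whose closed disc contains no other eigenvalue of $\mathcal L_0$. Put
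\[
\theta=\tfrac12\min_\Gamma\Rea\lambda>0 .
\]
For $\nu>0$, let $\mathcal L$ be the generator of the homogeneous system \eqref{res} on the mode $e^{i\alpha x}$. We use the norm $\|(v,\sigma)\|_{\mathcal H}^2=\nu\|v\|^2+\|\sigma\|^2$. As before, $\mathcal L$ has compact resolvent, also when $h=\infty$.

\begin{lemma}\label{lem:pers}
If $\nu+h^{-1}+|D-1|$ is small enough, then $\mathcal L$ has an eigenvalue inside $\Gamma$, and
\begin{equation}\label{grow}
\|e^{t\mathcal L}(0,g)\|_{\mathcal H}\ge ce^{2\theta t}\qquad(t\ge0).
\end{equation}
\end{lemma}

\begin{proof}
Let $\lambda\in\Gamma$ and $(\lambda-\mathcal L)(v,\sigma)=f$. Test the velocity equation with $v$, take the real part, and use $\alpha\|v\|\le\|\nabla v\|$. Then test the stress equation with $\sigma$ and take both real and imaginary parts. For small $\nu$ this gives
\begin{equation}\label{cpt}
\|v\|_{H^1}+\|\sigma\|_{H^1}+\|y^{1/2}\sigma\|\lesssim\|\sigma\|+\|f\|_{\mathcal H}.
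\end{equation}
Along any sequence $(\nu,h,D)\to(0,\infty,1)$ on which the right side is bounded, the stresses, extended by zero, are therefore precompact in $L^2(\mathbb R_+)$. We can pass to the limit in the weak formulation, using test functions of bounded support.

If $\|\sigma\|=1$ and $\|f\|_{\mathcal H}\to0$ along such a sequence, the limit is an eigenfunction of $\mathcal L_0$ with eigenvalue on $\Gamma$. There is no such eigenfunction. Hence $(\lambda-\mathcal L)^{-1}$ exists and is uniformly bounded on $\Gamma$.

For $f=(0,g)$, the same compactness shows that $\sigma\to(\lambda-\mathcal L_0)^{-1}g$ for each $\lambda\in\Gamma$. Let $\Pi$ be the Riesz projection of $\mathcal L$ associated with $\Gamma$. By dominated convergence, the stress component of $\Pi(0,g)$ tends to the nonzero residue of Proposition \ref{prop:pole}. So $\|\Pi(0,g)\|_{\mathcal H}\ge c$, and $\Gamma$ encloses an eigenvalue. Finally,
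\[
\Pi=\frac1{2\pi i}\oint_\Gamma e^{-\lambda t}(\lambda-\mathcal L)^{-1}d\lambda\;e^{t\mathcal L},
\]
which gives \eqref{grow}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lin}]
Take $\ell=\sqrt{\ve/s}$. Then $D=1$ and $\nu=\ve/\mu$, while $h=\sqrt{s/\ve}$ in the channel and $h=\infty$ in the half plane. Apply Lemma \ref{lem:pers} with arbitrarily small circles $\Gamma$.
\end{proof}

From now on $\vartheta=\frac12$, $h$ is finite, $\nu+h^{-1}+|D-1|$ is small, and functions are $2\pi/\alpha$-periodic in $x$. Put
\[
\mathcal E=\nu\|v\|^2+\|\sigma\|^2,\qquad\mathcal D=\|\nabla v\|^2+\|\nabla\sigma\|^2 .
\]
Testing \eqref{res} with $(v,\sigma)$ gives, for some $M_0\ge\theta$ that depends only on $S$,
\begin{equation}\label{en}
\mathcal E'+\mathcal D\le M_0\mathcal E-2\langle\mathfrak F,\nabla v\rangle+2\langle\mathfrak G,\sigma\rangle-2\langle\mathfrak J,\nabla\sigma\rangle .
\end{equation}
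Fix an integer $N\ge2$ with
\begin{equation}\label{N}
2(N+1)\theta\ge M_0+1 .
\end{equation}

We work with trigonometric polynomials in $\alpha x$ of degree at most $2N$. Write $f=f_0+f_{\ne}$, where $f_0$ is the mean in $x$, and set $f^{(p)}=f_0+\dd^pf_\ne$. For $T,\rho>0$ define
\begin{align*}
|f|_\rho&=\|e^{\rho(T-t)}f\|_{L^2(0,T;L^2)},\\
\nn{v,\sigma}_{\rho,p}&=\sup_{0\le t\le T}e^{\rho(T-t)}\|(\sqrt\nu\,v,\sigma)^{(p)}\|+|(\nabla v,\sigma,\nabla\sigma)^{(p)}|_\rho,\\
\mathcal N_{\rho,p}&=|(\mathfrak F,\mathfrak J)^{(p)}|_\rho+\|e^{\rho(T-t)}\mathfrak G^{(p)}\|_{L^2(0,T;L^2_xL^1_y)} .
\end{align*}
The next lemma says that growth comes only from the nonzero modes, and only from the neighborhood of the walls.

\begin{lemma}\label{lem:loc}
Let $\rho>0$ and $p\in\{0,1,2,\dots\}$. A solution of the linear system \eqref{res} with $v(0)=0$ satisfies
\begin{equation}\label{loc}
\nn{v,\sigma}_{\rho,p}\le C_{\rho,p}\big(|\sigma_\ne|_\rho+e^{\rho T}\|\sigma(0)^{(p)}\|+\mathcal N_{\rho,p}\big).
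\end{equation}
If $\rho\ge M_0$, the term $|\sigma_\ne|_\rho$ can be omitted.
\end{lemma}

\begin{proof}
The Fourier modes decouple. By \eqref{1d}, $|\langle\mathfrak G,\sigma\rangle|\lesssim\|\mathfrak G\|_{L^2_xL^1_y}\|\sigma\|_{H^1}$.

\emph{Step 1. The zero mode.} Here $v=(v_1,0)$, and the pressure does no work because the flux is zero. Omitting the source terms, we have
\begin{align*}
\tfrac12\tfrac d{dt}\|\sigma_{22}\|^2+W^{-1}\|\sigma_{22}\|^2+D\|\sigma_{22}'\|^2&=0,\\
\tfrac12\tfrac d{dt}\big(S_{22}\nu\|v_1\|^2+\|\sigma_{12}\|^2\big)+S_{22}\|v_1'\|^2+W^{-1}\|\sigma_{12}\|^2+D\|\sigma_{12}'\|^2&=\langle\sigma_{22},\sigma_{12}\rangle,\\
\tfrac12\tfrac d{dt}\|\sigma_{11}\|^2+W^{-1}\|\sigma_{11}\|^2+D\|\sigma_{11}'\|^2&=2\langle\sigma_{12}+rv_1',\sigma_{11}\rangle .
\end{align*}
This system is triangular and dissipative. Restore the sources, multiply by $e^{2\rho(T-t)}$, and integrate the three lines in order. We obtain \eqref{loc} without its first term.

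\emph{Step 2. Nonzero modes, $p=0$.} Since $\alpha\|v\|\le\|\nabla v\|$ and $\nu$ is small, the term $M_0\nu\|v\|^2$ in \eqref{en} is absorbed by $\mathcal D$. Multiplying by $e^{2\rho(T-t)}$ and integrating gives \eqref{loc}. If $\rho\ge M_0$, the derivative of the exponential also absorbs $M_0\|\sigma\|^2$.

\emph{Step 3. Nonzero modes, $p\ge1$.} We use induction on $p$. Let $\mathsf k\ne0$ be the wavenumber, and let $v=\nabla^\perp\psi$ and $\omega=\Delta\psi$. Then
\[
\nu(\partial_t+i\mathsf ky)\omega-\Delta\omega=\nabla^\perp\!\cdot\dv(\sigma+\mathfrak F).
\]
Choose $\zeta\in C_c^\infty(0,h)$, $\zeta\ge0$, with $1+\zeta\simeq\dd^p$ and $|\zeta'|+|\zeta''|\lesssim\dd^{p-1}$. Regard $\tilde\omega=\zeta\omega$ and $\tilde\sigma=\zeta\sigma$ as functions on $\mathbb R$. Put $\tilde v=\nabla^\perp(\partial_y^2-\mathsf k^2)^{-1}\tilde\omega$. Since $\Delta(\zeta\psi)=\tilde\omega+2\zeta'\psi'+\zeta''\psi$,
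\begin{equation}\label{comp}
\|\zeta v-\tilde v\|\lesssim\|\dd^{p-1}v\|,\qquad\|\zeta\nabla v-\nabla\tilde v\|\lesssim\|\dd^{p-1}\nabla v\| .
\end{equation}
Hence $(\tilde\omega,\tilde\sigma)$ solves the same system on the whole line, with sources $f_1,f_2$ satisfying
\[
\|f_1\|_{H^{-2}}+\|f_2\|_{H^{-1}}\lesssim\|\dd^{p-1}(\nabla v,\sigma)\|+\|\dd^p(\mathfrak F,\mathfrak J)\|+\|\dd^p\mathfrak G\|_{L^1}.
\]

Let $\hat\omega,\hat\sigma$ be the Fourier transforms of $\tilde\omega,\tilde\sigma$ in $y$, with dual variable $\xi$. Put
\[
\varkappa^2=\mathsf k^2+\xi^2,\qquad\mathfrak e=|\hat\sigma|^2+\nu\varkappa^{-2}|\hat\omega|^2,\qquad\mathfrak d=\varkappa^2|\hat\sigma|^2+|\hat\omega|^2\ge\varkappa^2\mathfrak e .
\]
Multiplication by $i\mathsf ky$ becomes $-\mathsf k\partial_\xi$. Also $|\mathsf k\partial_\xi\varkappa^{-2}|\le\varkappa^{-2}$ and $|\widehat{\nabla\tilde v}|\lesssim|\hat\omega|$. By Young's inequality, for some constant $M_1$,
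\[
(\partial_t-\mathsf k\partial_\xi)\mathfrak e+\tfrac12\mathfrak d\le M_1\mathfrak e+C\big(\varkappa^{-4}|\hat f_1|^2+\varkappa^{-2}|\hat f_2|^2\big).
\]
Where $\xi^2\ge4M_1$ we have $M_1\mathfrak e\le\mathfrak d/4$. For the remaining frequencies we use a bounded multiplier, as is customary for Couette flow (see \cite{BVW}):
\[
m(\xi)=\exp\Big(\frac{M_1}{\mathsf k}\int_0^\xi\mathbf 1_{\{\xi'^2\le4M_1\}}\,d\xi'\Big)\simeq1 .
\]
Multiplying by $m$ and integrating by parts in $\xi$ cancels the rest of $M_1\mathfrak e$. Thus
\[
\frac d{dt}\int m\mathfrak e\,d\xi+\frac14\int m\mathfrak d\,d\xi\lesssim\|f_1\|_{H^{-2}}^2+\|f_2\|_{H^{-1}}^2 .
\]
Multiply by $e^{2\rho(T-t)}$, integrate in time, and use \eqref{comp}. For this mode we obtain
\[
\nn{v,\sigma}_{\rho,p}\lesssim\nn{v,\sigma}_{\rho,p-1}+e^{\rho T}\|\dd^p\sigma(0)\|+\mathcal N_{\rho,p},
\]
which completes the induction.
\end{proof}

Given two pairs $(v,\sigma)$ and $(v^\flat,\sigma^\flat)$ of degree at most $N$, consider the bilinear sources
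\begin{equation}\label{bil}
\mathfrak F=-\nu\,v^\flat\otimes v,\qquad\mathfrak G=\Q(\nabla v,\sigma^\flat),\qquad\mathfrak J=-\sigma^\flat\otimes v .
\end{equation}
The products of two zero modes in $\mathfrak F$ and $\mathfrak J$ act as zero on test functions, because $v_0=(v_{1,0}(t,y),0)$. We delete them.

\begin{lemma}\label{lem:bil}
The sources \eqref{bil} satisfy $\mathcal N_{\rho+\rho',p}\lesssim\nn{v,\sigma}_{\rho,p+1}\nn{v^\flat,\sigma^\flat}_{\rho',p+1}$.
\end{lemma}

\begin{proof}
By \eqref{1d} and Poincar\'e's inequality in $x$,
\[
\|\dd^{-1/2}v_0\|_{L^\infty}\lesssim\|\nabla v_0\|,\qquad\|\dd^pv_\ne\|_{L^\infty}\lesssim\|\dd^p\nabla v_\ne\| .
\]
Estimate $v$ in $L^2_tL^\infty$, $\nabla v$ in $L^2_tL^2$, and $\sqrt\nu\,v^\flat$, $\sigma^\flat$ in $L^\infty_tL^2$. Place all positive powers of $\dd$ on a factor that is a nonzero mode. The only product without such a factor is $\Q(\nabla v_0,\sigma^\flat_0)$. It is a zero mode and carries no weight.
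\end{proof}

\subsection{An approximate solution}
Let $(v^1,\sigma^1)$ solve the homogeneous system \eqref{res} with data $(0,\Rea(e^{i\alpha x}g))$. For $2\le n\le N$, let $(v^n,\sigma^n)$ solve \eqref{res} with zero data. Its source is the sum over $1\le m<n$ of the terms \eqref{bil} built from $(v^m,\sigma^m)$ and $(v^{n-m},\sigma^{n-m})$. The profile $(v^n,\sigma^n)$ has degree at most $n$. We measure all the profiles by
\[
\mathcal G(T)=\max_{1\le n\le N}|\sigma^n_\ne|_{n\theta}^{1/n}.
\]

\begin{lemma}\label{lem:rec}
There are constants $T_1\ge1$, $L$ and $R_0$ such that the following hold.
\begin{enumerate}
\item[(a)] For $T\ge T_1$ and $1\le n\le N$,
\[
e^{2\theta T}\lesssim\mathcal G(T)\lesssim e^{M_0T},\qquad\nn{v^n,\sigma^n}_{n\theta,N+1-n}\lesssim\mathcal G(T)^n .
\]
\item[(b)] For every $T_0\ge T_1$ there are $T\in[T_0+L,CT_0]$ and $n\le N$ such that
\[
\|\sigma^n\|_{L^2(\mathcal B_T)}\ge c\,\mathcal G(T)^n,\qquad\mathcal B_T=\{T-L<t<T,\ 0<x<2\pi/\alpha,\ \dd(y)\le R_0\}.
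\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{grow} and \eqref{loc}, $e^{2\theta T}\lesssim\nn{v^1,\sigma^1}_{\theta,0}\lesssim\mathcal G(T)+e^{\theta T}$. This gives the lower bound for $T\ge T_1$, and in particular $e^{\theta T}\lesssim\mathcal G(T)$. The bound on the profiles follows by induction on $n$ from Lemmas \ref{lem:loc} and \ref{lem:bil}. The same induction with the rates $nM_0$ gives $\nn{v^n,\sigma^n}_{nM_0,N+1-n}\lesssim e^{nM_0T}$. This proves the upper bound on $\mathcal G$.

(b) Let $L=2\theta^{-1}\log2$ and
\[
\tilde{\mathcal G}(T)=e^{-\theta T}\mathcal G(T)=\max_n\|e^{-n\theta t}\sigma^n_\ne\|_{L^2(0,T;L^2)}^{1/n}.
\]
Suppose that $\tilde{\mathcal G}(T)<2\tilde{\mathcal G}(T-L)$ for $T=T_0+L,\dots,T_0+IL$. By (a),
\[
e^{\theta IL}\lesssim\tilde{\mathcal G}(T_0+IL)\le2^I\tilde{\mathcal G}(T_0)\lesssim e^{\theta IL/2+M_0T_0},
\]
so $IL\lesssim T_0$. Hence some $T\in[T_0+L,CT_0]$ has $\tilde{\mathcal G}(T-L)\le\frac12\tilde{\mathcal G}(T)$.

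Let $n$ attain the maximum at this $T$. At least three quarters of $\int_0^Te^{-2n\theta t}\|\sigma^n_\ne\|^2dt$ comes from $(T-L,T)$. Therefore $\|\sigma_\ne^n\|_{L^2(T-L,T;L^2)}\ge c\,\mathcal G(T)^n$. By the weighted bound in (a), the region $\dd>R_0$ contributes at most $CR_0^{-1}\mathcal G(T)^n$ to this norm. We fix $R_0$ large.
\end{proof}

The measure of $\mathcal B_T$ does not depend on $T$ or on large $h$. For an amplitude $\mathsf c>0$, our approximate solution is
\[
(v^a,\sigma^a)=\sum_{n=1}^N\mathsf c^n(v^n,\sigma^n).
\]

\section{Proof of Theorems \ref{thm:per} and \ref{thm:main}}\label{sec:proof}

\subsection{Estimates for the error system}
\begin{lemma}\label{lem:err}
Let $T\ge T_1$ and $\mathsf c\,\mathcal G(T)\le\delta$, with $\delta$ sufficiently small. The solution of \eqref{res}--\eqref{nl} with data $(0,\mathsf c\Rea(e^{i\alpha x}g))$ exists on $[0,T]$. The error $(U,\varTheta)=(v-v^a,\sigma-\sigma^a)$ satisfies
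\[
\sup_{[0,T]}\big(\nu\|U\|^2+\|\varTheta\|^2\big)+\int_0^T\|\nabla(U,\varTheta)\|^2dt\lesssim\delta^{2N+2}.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:rec}(a), $\nn{v^a,\sigma^a}_{\theta,1}\lesssim\delta$. The residual of the approximate solution consists of the terms \eqref{bil} for profiles whose orders add up to more than $N$. Let $\mathcal R(t)$ be its norm $\|(\mathfrak F,\mathfrak J)\|+\|\mathfrak G\|_{L^2_xL^1_y}$. Lemma \ref{lem:bil} and \eqref{N} give
\begin{equation}\label{resid}
\int_0^Te^{(M_0+1)(T-t)}\mathcal R^2dt\lesssim\delta^{2N+2}.
\end{equation}

Let $\mathcal E,\mathcal D$ now refer to $(U,\varTheta)$. Transport by $v$ does not contribute to the energy. So \eqref{en} gives
\[
\mathcal E'+\mathcal D\le M_0\mathcal E+2\sum_{m=1}^3\mathcal I_m+C\mathcal R(\mathcal E+\mathcal D)^{1/2},
\]
where
\begin{align*}
\mathcal I_1&=\nu|\langle U\cdot\nabla v^a,U\rangle|+|\langle\Q(\nabla v^a,\varTheta),\varTheta\rangle|,\\
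\mathcal I_2&=|\langle\Q(\nabla U,\sigma^a+\varTheta),\varTheta\rangle|,\qquad\mathcal I_3=|\langle U\cdot\nabla\sigma^a,\varTheta\rangle| .
\end{align*}
By Lemma \ref{lem:ineq} and $\|\sigma^a\|_{L^\infty_xL^2_y}\lesssim\delta$,
\[
\mathcal I_1\lesssim\|\nabla v^a\|\,\mathcal E^{1/2}(\mathcal E+\mathcal D)^{1/2},\qquad\mathcal I_2\lesssim(\delta+\mathcal E^{1/2})(\mathcal E+\mathcal D).
\]
In $\mathcal I_3$ we split $\sigma^a$ and integrate by parts. The nonzero modes contribute at most
\[
\|\dd^{-1/2}U\|_{L^2_xL^\infty_y}\|\dd^{1/2}\sigma^a_\ne\|_{L^\infty_xL^2_y}\|\nabla\varTheta\|\lesssim\delta\mathcal D .
\]
The zero mode gives $\langle U_2\partial_y\sigma^a_0,\varTheta\rangle$. Since $U_2$ has zero mean in $x$, we have $\|U_2\|_{L^2_xL^\infty_y}\lesssim\|\nabla U\|$. After integration by parts in $y$, this term is bounded by $C\delta\|\nabla U\|\|\varTheta\|_{H^1}$. Hence $\mathcal I_3\lesssim\delta(\mathcal E+\mathcal D)$.

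As long as $\mathcal E\le\delta^2$, it follows that
\[
\mathcal E'+\tfrac12\mathcal D\le\big(M_0+1+C\|\nabla v^a\|^2\big)\mathcal E+C\mathcal R^2 .
\]
We have $\mathcal E(0)=0$ and $\int_0^T\|\nabla v^a\|^2dt\lesssim\delta^2$. Gronwall's inequality and \eqref{resid} give the stated bound. For small $\delta$ it improves the assumption $\mathcal E\le\delta^2$. Lemma \ref{lem:wp} then gives existence on $[0,T]$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:per}}
\begin{proposition}\label{prop:esc}
There are positive constants $\ell_0,d,\delta_1,J_*$, with $d\le\frac12$, such that the following holds. Let $\ell\le\ell_0$, $D\in[1-d,1]$, and $J\ge J_*$. Then there are an integer $j\in[J,CJ]$ and a time $T\simeq j$ such that the solution of \eqref{res}--\eqref{nl} with data $(0,2^{-j}\Rea(e^{i\alpha x}g))$ exists on $[0,T]$ and satisfies
\begin{equation}\label{esc}
\sup_{[0,T]}\big(\nu\|v\|^2+\|\sigma\|^2\big)+\int_0^T\|\nabla(v,\sigma)\|^2dt\lesssim1,\qquad\|\sigma\|_{L^2(\mathcal B_T)}\ge\delta_1|\mathcal B_T|^{1/2}.
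\end{equation}
\end{proposition}

\begin{proof}
Choose $\ell_0$ and $d$ so that Section \ref{sec:app} applies. Take $T_0\simeq J$ so large that $\mathcal G(T)\ge2^J$ for $T\ge T_0$. Let $T$ be given by Lemma \ref{lem:rec}(b). For small $\delta$, choose the integer $j_0\ge J$ with $\delta/2<2^{-j_0}\mathcal G(T)\le\delta$.

Consider the $N$ amplitudes $\mathsf c=2^{-j_0-m}$, $0\le m<N$. The Vandermonde matrix $(2^{-mn})_{0\le m<N,\,1\le n\le N}$ is invertible. So for at least one $m$,
\[
\|\sigma^a\|_{L^2(\mathcal B_T)}\ge c\max_n2^{-j_0n}\|\sigma^n\|_{L^2(\mathcal B_T)}\ge c\,\delta^N .
\]
By Lemma \ref{lem:err}, $\|\sigma-\sigma^a\|_{L^2(\mathcal B_T)}\le C\delta^{N+1}$. Fixing $\delta$ small gives \eqref{esc} with $j=j_0+m$. For large $J$, Lemma \ref{lem:rec}(a) gives $j\simeq\log\mathcal G(T)\simeq T\simeq J$.
\end{proof}

We return to the original variables for the rest of the paper, and set
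\[
\delta_0=\min\{\mu s\delta_1/4,\ 1/2\}.
\]
The initial stress in Proposition \ref{prop:esc} is $\mathcal K\Phi_{\ell,j}$, where
\[
\Phi_{\ell,j}(x,y)=\mu s\,2^{-j}\ell^2\Rea\big(e^{i\alpha x/\ell}\chi(y/\ell)\big).
\]

\begin{proof}[Proof of Theorem \ref{thm:per}]
Take $\ell=\sqrt{\ve/s}$ and $J=C_m'|\log\ve|$. If $C_m'$ is large and $\ve$ is small, then
\[
\|\mathcal K\Phi_{\ell,j}\|_{C^m}\le C_m2^{-J}\ell^{-m}\le\ve^m .
\]
By \eqref{esc}, $\|\tau^\ve(t)-\bar\tau\|_{L^\infty}\ge4\delta_0$ for some $t\le T/s\lesssim J$. By Proposition \ref{prop:zero}, $\|\tau^0(t)-\bar\tau\|_{L^\infty}\lesssim2^{-J}$, which is at most $\delta_0$ for small $\ve$.
\end{proof}

\subsection{Localization along the channel}
\begin{lemma}\label{lem:tr}
Let $\ell,D,j,T$ be as in Proposition \ref{prop:esc}, with $\ve=Ds\ell^2$. Let $(v,\sigma)$ be a finite energy solution of \eqref{pert}--\eqref{data} on $[0,T/s]$ with $\|(v,\sigma)\|_{L^\infty}\le B$. Suppose that, for some $x_0$,
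\[
\Phi(x,y)=\Phi_{\ell,j}(x-x_0,y)\qquad\text{for }|x-x_0|\le R:=j^2\ell^{-6}.
\]
If $j\ge j(B)$, then $\|\sigma(t)\|_{L^\infty}\ge3\delta_0$ for some $t\in[(T-L)/s,T/s]$.
\end{lemma}

\begin{proof}
We may assume $x_0=0$. Let $(v^\sharp,\sigma^\sharp)$ be the periodic solution of Proposition \ref{prop:esc}. After decreasing $\ell_0$, some multiple of its period lies in $[1,2]$. On a cell of that length, \eqref{esc} becomes
\[
\sup_t\|v^\sharp\|^2+\int\|\nabla v^\sharp\|^2dt\lesssim\ell,\qquad\int\|\nabla\sigma^\sharp\|^2dt\lesssim\ell^{-1}.
\]
Let $X(t)$ be the $H^2$ norm of $v^\sharp$ on the cell. By \eqref{H1} and Gronwall's inequality, $\int_0^{T/s}X^2dt\lesssim\ell^{-1}$.

Put $U=v-v^\sharp$ and $\varTheta=\sigma-\sigma^\sharp$. Both velocities have zero flux, so $U=\nabla^\perp\Psi$ with $\Psi=\partial_y\Psi=0$ on the walls. Let $\varpi=1/\cosh(\beta x)$ and $\|f\|_\varpi^2=\int\varpi|f|^2$. We have $|\varpi'|\le\beta\varpi$ and $|\varpi''|\le\beta^2\varpi$. For a small fixed $\beta$, the Poincar\'e and elliptic estimates for $\varpi^{1/2}\Psi$ give
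\[
\|U\|_\varpi+\|\nabla U\|_\varpi\lesssim\|\Delta\Psi\|_\varpi .
\]

The velocity difference solves $U_t-\mu\Delta U+\nabla p=f$, where
\[
f=\dv\varTheta-(sy\partial_x+v\cdot\nabla)U-sU_2e_1-U\cdot\nabla v^\sharp .
\]
Test with $\nabla^\perp(\varpi\Psi_t)$, which removes the pressure. The viscous term is
\[
\frac\mu2\frac d{dt}\|\Delta\Psi\|_\varpi^2+\mu\int\Delta\Psi\,(2\varpi'\partial_x\Psi_t+\varpi''\Psi_t).
\]
Since $\|\Psi_t\|_\varpi\le\|U_t\|_\varpi$, the terms containing $\Psi_t$ are absorbed by $\|U_t\|_\varpi^2$. Using Sobolev's inequality on each cell for $U\cdot\nabla v^\sharp$, we get
\begin{equation}\label{w1}
\frac d{dt}\|\Delta\Psi\|_\varpi^2\lesssim\|\Delta\Psi\|_\varpi^2+\|f\|_\varpi^2\lesssim\|\nabla\varTheta\|_\varpi^2+(1+B^2+X^2)\|\Delta\Psi\|_\varpi^2 .
\end{equation}

The stress difference solves
\[
(\partial_t+sy\partial_x+\gamma-\ve\Delta)\varTheta=\Q(sE+\nabla v^\sharp,\varTheta)+\Q(\nabla U,\bar{\mathbb T}+\sigma)-\dv(\sigma\otimes U+\varTheta\otimes v^\sharp).
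\]
Test with $\varpi\varTheta$ and integrate the last term by parts. Ladyzhenskaya's inequality on each cell gives
\begin{equation}\label{w2}
\frac d{dt}\|\varTheta\|_\varpi^2+\ve\|\nabla\varTheta\|_\varpi^2\le C_B\ve^{-1}(1+X^2)\big(\|\varTheta\|_\varpi^2+\|\Delta\Psi\|_\varpi^2\big).
\end{equation}

By \eqref{w1} and \eqref{w2}, the quantity $Y=\|\varTheta\|_\varpi^2+c\ve\|\Delta\Psi\|_\varpi^2$ satisfies $Y'\le C_B\ve^{-2}(1+X^2)Y$. Also $Y(0)\le C_Be^{-\beta R}$. Since $\ve\simeq\ell^2$ and $T\simeq j$,
\[
\sup_{[0,T/s]}Y\le C_B\exp\big(C_Bj\ell^{-5}-\beta j^2\ell^{-6}\big).
\]
In the original variables $\mathcal B_T$ has spatial area $\simeq\ell^2$. So for $j\ge j(B)$ the mean square of $\varTheta$ over this set is at most $\delta_0^2$. By \eqref{esc}, the mean square of $\sigma^\sharp$ is at least $(4\delta_0)^2$. The lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
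\emph{Step 1. The datum.} Put $\ell_n=(1-d)^{n/2}\ell_0$ for $n\ge0$. Let $\Upsilon_n=\inf\{\Upsilon(\ve):\ve\le s\ell_n^2\}$, so that $\Upsilon_n\to\infty$. For a large constant $J$, set
\[
J_n=J(n+1)\Upsilon_n,\qquad R_{nj}=j^2\ell_n^{-6}.
\]
Place the intervals $[x_{nj}-2R_{nj},x_{nj}+2R_{nj}]$, for integers $n\ge0$ and $j\ge J_n$, one after another on the positive axis, in order of increasing $j$. Take $\varphi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and define
\[
\Phi(x,y)=\sum_{n\ge0}\sum_{j\ge J_n}\varphi\Big(\frac{x-x_{nj}}{R_{nj}}\Big)\Phi_{\ell_n,j}(x-x_{nj},y).
\]
Since $J_n/(n+1)\to\infty$, the pairs in this sum satisfy $n\le j$ and $\ell_n^{-1}\le2^{o(j)}$, uniformly in $J\ge1$. Hence $x_{nj}+R_{nj}\le2^{o(j)}$, and each Schwartz seminorm of the term $(n,j)$ is at most $2^{-j+o(j)}$. Each term vanishes near the walls. So $\Phi\in\mathcal S_0$, and $\Phi\to0$ in $\mathcal S_0$ as $J\to\infty$.

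We fix $J\ge\max\{J_*,j(1)\}$ so large that $\Phi$ lies in the given neighborhood and $\sup_t\|\tau^0(t)-\bar\tau\|_{L^\infty}\le\delta_0$.

\medskip
\emph{Step 2. Proof of (ii).} Let $\ve\le s\ell_0^2$. Choose $n$ with $s\ell_{n+1}^2<\ve\le s\ell_n^2$, so that $D=\ve/(s\ell_n^2)\in[1-d,1]$. Proposition \ref{prop:esc}, applied with $\ell_n$ and $J_n$, gives $j\ge J_n$ and
\[
T\lesssim J_n\lesssim J\,\Upsilon(\ve)|\log\ve| .
\]
Suppose that $\|(u^\ve-u^0,\tau^\ve-\tau^0)(t)\|_{L^\infty}<\delta_0$ for all $t\le T/s$ with $t<T^*_\ve$. Then $\|(v,\sigma)\|_{L^\infty}\le2\delta_0\le1$ at these times, and $T^*_\ve>T/s$ by Lemma \ref{lem:wp}. Lemma \ref{lem:tr}, with $x_0=x_{nj}$, gives $\|\sigma(t)\|_{L^\infty}\ge3\delta_0$ for some $t\le T/s$. This is a contradiction.

\medskip
\emph{Step 3. Proof of (iii).} If $T^*_\ve<\infty$, the upper limit is infinite by Lemma \ref{lem:wp}. Otherwise, suppose it is less than $\delta_0$. Then $\|(v,\sigma)\|_{L^\infty}\le B$ on $[0,\infty)$ for some $B$. Keep $n$ as in Step 2. Proposition \ref{prop:esc} provides arbitrarily large $j$, with $T\simeq j$, and $\Phi$ contains a term for each of them. By Lemma \ref{lem:tr}, $\|\sigma(t)\|_{L^\infty}\ge3\delta_0$ at arbitrarily large times. This is again a contradiction.

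\medskip
\emph{Step 4. Proof of (i).} The constants here are uniform for $\Phi$ in a fixed neighborhood of zero, in which we may assume $\Phi$ lies. Let $\chi_0=e^{-\gamma t}\Phi(x-sty,y)$. For $m=1,2,3$, solve
\[
(\partial_t+sy\partial_x+\gamma)\chi_m=\Delta\chi_{m-1},\qquad\chi_m(0)=0 .
\]
These functions lie in $\mathcal S_0$ at each time. Their Sobolev norms, and those of their time derivatives, are $O((1+t)^Ce^{-\gamma t})$. Put $\sigma^b=\sum_{m=0}^3\ve^m\mathcal K\chi_m$ and $\varTheta=\sigma-\sigma^b$. By \eqref{Kid}, the velocity equation in \eqref{pert} holds with right side $\dv\varTheta$, and
\[
(\partial_t+sy\partial_x+v\cdot\nabla+\gamma-\ve\Delta)\varTheta=\Q(sE,\varTheta)+\Q(\nabla v,\bar{\mathbb T}+\sigma^b+\varTheta)-v\cdot\nabla\sigma^b+\ve^4\Delta\mathcal K\chi_3 .
\]
Moreover $\partial_y\varTheta=0$ on the walls and $\varTheta(0)=0$.

Let $Z=\|(v,\varTheta)\|_{H^2}$ and $\mathcal E=\|(v,\varTheta)\|^2+\|(v_t,\varTheta_t)\|^2$. Then $\mathcal E(0)\lesssim\ve^8$. Assume that $Z\le\ve$ on a time interval starting at zero. Take the $L^2$ estimates of the system and of its time derivative. The linear terms are bounded by a small multiple of $\|\nabla(v,v_t)\|^2$ plus $C\mathcal E$. The cubic terms that do not cancel satisfy
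\begin{gather*}
|\langle v_t\cdot\nabla v,v_t\rangle|+|\langle v_t\cdot\nabla\varTheta,\varTheta_t\rangle|+|\langle\Q(\nabla v_t,\varTheta),\varTheta_t\rangle|\lesssim\ve\|\nabla v_t\|\,\mathcal E^{1/2},\\
|\langle\Q(\nabla v,\varTheta),\varTheta\rangle|\lesssim\ve\|\nabla v\|\,\mathcal E^{1/2},\qquad|\langle\Q(\nabla v,\varTheta_t),\varTheta_t\rangle|\lesssim\ve\|\varTheta_t\|\|\varTheta_t\|_{H^1}.
\end{gather*}
Absorbing the gradients in the dissipation gives $\mathcal E'\le C\mathcal E+C\ve^8$. Thus $\mathcal E^{1/2}\lesssim\ve^4e^{Ct}$.

The Stokes and Neumann elliptic estimates, followed by interpolation, give
\[
\ve Z\lesssim\mathcal E^{1/2}+\|\nabla(v,\varTheta)\|+\ve^4\lesssim\mathcal E^{1/2}+\mathcal E^{1/4}Z^{1/2}+\ve^4 .
\]
Hence $Z\lesssim\ve^2e^{Ct}$. If $c_1$ and $\ve_0$ are small, then $Z\le\ve/2$ for $t\le c_1|\log\ve|$. By continuity and Lemma \ref{lem:wp}, the solution exists and satisfies $Z\le\ve$ on this whole interval. Finally,
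\[
\|(u^\ve-u^0,\tau^\ve-\tau^0)\|_{L^\infty}\lesssim Z+\|\sigma^b-\mathcal K\chi_0\|_{L^\infty}\lesssim\ve .
\]
This proves Theorem \ref{thm:main}.\qed

\appendix
\section{Derivation of the reduced boundary layer system}\label{app}
\begin{proof}[Proof of Lemma \ref{lem:red}]
We use the commutation rule $\mathsf L(f')=(\mathsf Lf)'-if$. The equation $\mathsf M\psi=\mathsf Lq$ is equivalent to
\[
\mathsf L\phi=\mathsf P\psi=\psi-2ib_1\psi'-b_2\psi''.
\]
Therefore
\[
\mathsf Lt_{12}=\mathsf P\psi+i(2b_1\psi'-2ib_2\psi''+\chi')+t_{22}=t_{22}+\psi+b_2\psi''+i\chi',
\]
which is the second equation of \eqref{ode}. Next, using $\mathsf L\Xi=0$ and $i\phi-t_{22}'=it_{12}$,
\begin{align*}
\mathsf L(it_{11})&=-(\mathsf P\psi'-i\phi)-(t_{22}'+\psi'+b_2\psi'''+i\chi''-it_{12})\\
&=2it_{12}-2\psi'+2ib_1\psi''-i\chi'',
\end{align*}
which is the third. Since $it_{11}'=\Xi'-\phi''-t_{12}''$, the left side of the fourth equation equals
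\[
a^{-1}\Delta_\kappa^2\psi+\Xi'-\phi''+\kappa^2(t_{12}-it_{22}')=\Delta_\kappa(a^{-1}\Delta_\kappa\psi+q-\phi)=0 .
\]

At $z=0$ we have $\psi=\psi'=\chi=\chi'=0$ and $t_{12}=\phi$. The equations for $t_{22}$, $\phi$ and $t_{12}$ give there
\[
t_{22}''=\Lambda_1t_{22},\qquad\phi''=\Lambda_1\phi+b_2\psi'',\qquad t_{12}''=\Lambda_1\phi-t_{22}-b_2\psi'' .
\]
Substituting these into $t_{12}'=\phi'+it_{22}''$ and $it_{11}'=\Xi'-\phi''-t_{12}''$ proves \eqref{two}.
\end{proof}

\end{document}
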